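\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\QD}{\mathbb{Q}\mathcal{D}}
\newcommand{\sQD}{\mathscr{Q}\mathcal{D}}
\newcommand{\QA}{\mathbb{Q}\mathbb{A}}
\newcommand{\sQA}{\mathscr{Q}\mathbb{A}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Dilations and Quantum Intersections of Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20 (Primary); 47A25, 47L55 (Secondary)}
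\keywords{quantum annulus, dilation boundary, $C^*$-envelope, spectral constant}

\begin{document}

\begin{abstract}
Fix finitely many closed discs of the Riemann sphere with a common interior point. We find the dilation theory of the operators having each disc as a spectral set, extending the theorem of McCullough and Pascoe for the quantum annulus. The dilation extremals are identified. Unless the intersection is a disc, every $N\times N$ matrix dilates to an extremal matrix of size at most $2N$, and this size is optimal. Unless it is a disc or an annulus, the extremals are strong-$*$ dense, which yields commutative non-selfadjoint operator algebras with only one $C^*$-cover. We also show that the spectral constant of a domain bounded by $n\ge 3$ disjoint circles is strictly less than $n$.
\end{abstract}

\maketitle

\section{Introduction}
Given closed discs $D_1,\dots,D_n$ of the Riemann sphere, consider, with Badea, Beckermann and Crouzeix \cite{BBC}, the Hilbert space operators for which each $D_j$ is a spectral set. Two concentric circles give Mittal's quantum annulus \cite{Mittal}, whose dilation theory was found by McCullough and Pascoe \cite{MP}. Here we treat any list of discs with a common interior point. The main theorem appears in Subsection~\ref{s:main}. Its proof rests on adjoining one eigenvalue at a time, placed where several constraints become tight together. The rest of the introduction describes two ways in which the annulus is exceptional, each answering a recent question.

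\subsection{Quantum intersections of discs}\label{s:main}
Let $\cD=(D_1,\dots,D_n)$ and $X=\bigcap D_j$, and assume that the interior $\Omega$ of $X$ is not empty. After a M\"obius transformation, $\infty$ lies neither in $X$ nor on any of the circles $C_j=\partial D_j=\{|z-z_j|=r_j\}$. Put $c_j=-1/r_j$ if $D_j$ is the inside of $C_j$ and $c_j=1/r_j$ if it is the outside. Then
\[
 \delta_j(z)=c_j(|z-z_j|^2-r_j^2)
\]
is positive in the interior of $D_j$ and negative in the complement of $D_j$, which we call the $j$-th \emph{hole}. For $T\in B(H)$ let
\begin{align*}
 \Delta_j(T)&=c_j\big((T-z_j)^*(T-z_j)-r_j^2\big),\\
 \nabla_j(T)&=c_j\big((T-z_j)(T-z_j)^*-r_j^2\big).
\end{align*}
Denote by $\QD$ the operators for which all the $\Delta_j(T)$ and $\nabla_j(T)$ are positive semidefinite, and by $\QD[H]$ those that act on $H$. Equivalently, $\sigma(T)\subseteq X$ and $\|\phi_j(T)\|\le 1$ for all $j$, where $\phi_j$ is a M\"obius map of $D_j$ onto the closed unit disc.

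Neither $X$ nor $\QD$ changes if we discard a disc that contains another one, or a disc whose $\delta_j$ is a nonnegative combination of two others. \emph{We assume throughout that all such discs have been discarded.} We say $\cD$ is a \emph{disc} if $n=1$, and an \emph{annulus} if $n=2$ and the two circles are disjoint.

Let $R(X)$ be the rational functions with poles off $X$. An operator $T\in\QD[H]$ \emph{dilates} to $J\in\QD[K]$ if there is an isometry $V:H\to K$ with
\[
 f(T)=V^*f(J)V,\qquad f\in R(X).
\]
It is \emph{dilation extremal} if the range of $V$ reduces $J$ for every such dilation. Finally, let
\[
 \cR(T)=\bigcap_{j}\ran\Delta_j(T)^{\frac12},\qquad
 \cR_*(T)=\bigcap_{j}\ran\nabla_j(T)^{\frac12},
\]
and let $\sQD$ consist of those $J\in\QD$ with $\cR(J)=\cR_*(J)=\{0\}$. For a matrix, the condition is that the kernels of the $\Delta_j(J)$ span the space, and so do those of the $\nabla_j(J)$. Clearly $\sQD$ is closed under direct sums and restrictions to reducing subspaces.

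\begin{theorem}\label{t:main}
The following hold for every $\cD$.
\begin{enumerate}[(a)]\itemsep=5pt
\item\label{i:ext} An operator in $\QD$ is dilation extremal if and only if it lies in $\sQD$.
\item\label{i:dil} Each $T\in\QD[H]$ dilates to some $J\in\sQD[K]$. If $n\ge2$, then $J$ can be chosen with
\[
 \dim K\le 2\dim H.
\]
For each $N$ there is an $N\times N$ matrix $T\in\QD$ for which $\dim K<2N$ is impossible.
\item\label{i:rep} The collection $\sQD$ is closed under unital $*$-representations if and only if $\cD$ is a disc or an annulus.
\end{enumerate}
\end{theorem}

For the quantum annulus $\QA_r=\{T:\|T\|,\|T^{-1}\|\le r^{-1}\}$, the operators $\Delta_1(J)$ and $\Delta_2(J)$ commute. Hence $\sQD$ is the collection $\sQA_r$ of those $J$ with $\sigma(J^*J)\subseteq\{r^2,r^{-2}\}$, and Theorem~\ref{t:main} contains \cite[Theorem~1.1]{MP}. Pal, Pascoe and Tomar \cite[Theorem~2.1]{PPT} sharpened that result by writing down an extension of $T\in\QA_r[H]$ to an element of $\sQA_r[H\oplus H]$. Tomar \cite{T25,T26} has versions for doubly commuting tuples and for regular dilations. All of these concern the annulus, where both constraints are conditions on the single operator $T^*T$. In general the $\Delta_j(T)$ do not commute. The dimension bound in item~\eqref{i:dil} has no analog for the disc, since a nonunitary contraction has no finite-dimensional unitary power dilation.

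\subsection{The size of the boundary}
Apart from the disc and the annulus, closure under $*$-representations fails as badly as it can.

\begin{theorem}\label{t:dense}
If $\cD$ is neither a disc nor an annulus, then $\sQD[\ell^2]$ is a dense $G_\delta$ subset of $\QD[\ell^2]$ in the strong-$*$ topology. Moreover, there is a single $J\in\sQD$ such that, for every $T\in\QD$, the assignment $J\mapsto T$ extends to a unital $*$-homomorphism of $C^*(J)$ onto $C^*(T)$.
\end{theorem}

Let $\cA_\cD$ be the operator algebra obtained by completing $R(X)$ in the matrix norms $\|f\|=\sup\{\|f(T)\|:T\in\QD\}$. These norms are finite by partial fractions. Since $\|\phi_j\|\le1$, the unital completely contractive representations of $\cA_\cD$ are exactly the maps $f\mapsto f(T)$ with $T\in\QD$.

Humeniuk, Ramsey and Scherer \cite{HRS} constructed a non-selfadjoint operator algebra with only one $C^*$-cover, and asked whether there is a commutative one. A lens, or a disc with two holes, provides an example.

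\begin{corollary}\label{c:cover}
If $\cD$ is neither a disc nor an annulus, then $\cA_\cD$ is a commutative non-selfadjoint operator algebra whose $C^*$-envelope is its maximal $C^*$-cover.
\end{corollary}

\subsection{The intersection as a $K$-spectral set}
The \emph{spectral constant} of $\QD$ is
\[
 \kappa=\sup\{\|f(T)\|: T\in\QD,\ f\in R(X),\ |f|\le1\text{ on }X\}.
\]
It is finite by \cite[Theorem~1.1]{BBC}. For every annulus $\kappa=2$. The lower bound is due to Tsikalas \cite{Ts22}, the upper bound to Jin \cite{Jin} and to Lorist and Schwenninger \cite{LS}, and the matrix-valued upper bound to Putinar and Tsikalas \cite{PT}.

For holes with disjoint closures, Tsikalas \cite{Ts26} bounded the spectral constant for matrices by a quantity that tends to $n$ as the holes separate. He asked whether, as for the annulus, $n$ is always a lower bound \cite[Question~2.5]{Ts26}. The answer is negative for every configuration with $n\ge3$.

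\begin{theorem}\label{t:kappa}
If $n\ge3$ and the holes have pairwise disjoint closures, then $\kappa<n$.
\end{theorem}

The estimate $\kappa\le n$ in our proof is the argument of \cite{LS}, which is also carried over to other sets in \cite{CG}. What we add is the exclusion of equality.

\subsection{Reader's guide}
Section~\ref{s:one} introduces the one-dimensional extensions. They are used in Section~\ref{s:dilation} for items~\eqref{i:ext} and \eqref{i:dil} of Theorem~\ref{t:main}, and in Section~\ref{s:size} for item~\eqref{i:rep}, Theorem~\ref{t:dense} and Corollary~\ref{c:cover}. Section~\ref{s:further} proves Theorem~\ref{t:kappa} and shows that the dilation theorem for $\QA_r$ fails for commuting pairs.

\section{One-Dimensional Extensions}\label{s:one}
Reaching a boundary point through one-dimensional dilations is a familiar strategy. It is used by Davidson and Kennedy \cite{DK} for operator systems, and by Evert and Helton \cite{EH} for free spectrahedra, where a ``dilation subspace'' plays the role of $\cR$ and $\cR_*$. Our dilations must respect products, so each step is triangular, and the work lies in choosing the new eigenvalue.

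\subsection{Two facts about circles}
Let $\gamma_j(\lambda)=c_j\overline{(\lambda-z_j)}$. Then $|\gamma_j|^2=1+c_j\delta_j$ and
\begin{equation}\label{e:taylor}
 \delta_j(z)=\delta_j(\lambda)+2\re\big(\gamma_j(\lambda)(z-\lambda)\big)+c_j|z-\lambda|^2.
\end{equation}
For a set $I$ of indices, let $\delta_I(\lambda)$ and $\gamma_I(\lambda)$ be the corresponding vectors in $\CC^I$, and let $P_I(\lambda)$ be their span.

\begin{lemma}\label{l:circles}
\begin{enumerate}[(i)]\itemsep=5pt
\item\label{i:two} If $j\ne k$, $\lambda\in\CC$ and $t>0$, then
\[
 (\delta_j(\lambda),\gamma_j(\lambda))\ne t\,(\delta_k(\lambda),\gamma_k(\lambda)).
\]
In particular, $\dim P_I(\lambda)=2$ when $\lambda\in\Omega$ and $|I|\ge2$.
\item\label{i:three} Let $I=\{i,j,k\}$ have three elements. There is a $\theta\in\CC\setminus(0,\infty)$ such that each $a\in\CC^I$ with $a_j\ne\theta a_i$ lies in $P_I(\lambda)$ for at most two $\lambda\in\CC$. In particular, this conclusion holds for each $a$ with positive entries.
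\end{enumerate}
\end{lemma}

\begin{proof}
If equality held in \eqref{i:two}, then $\delta_j-t\delta_k=(c_j-tc_k)|z-\lambda|^2$ by \eqref{e:taylor}, and one of the two discs would contain the other.

For \eqref{i:three}, let $e_z=(1,z)^t$ and $e_\infty=(0,1)^t$. Define a linear map $\ell:M_2(\CC)\to\CC^I$ by
\[
 \ell(e_ze_w^*)=\Big(c_m\big((z-z_m)\overline{(w-z_m)}-r_m^2\big)\Big)_{m\in I}.
\]
Then $\ell(M^*)=\overline{\ell(M)}$, $\ell(e_\lambda e_\lambda^*)=\delta_I(\lambda)$ and $\ell(e_\infty e_\lambda^*)=\gamma_I(\lambda)$. So $P_I(\lambda)=\{\ell(ve_\lambda^*):v\in\CC^2\}$.

A nontrivial real linear relation among $\delta_i,\delta_j,\delta_k$ would have coefficients of both signs, since all three are positive on $\Omega$. One of them would then be a nonnegative combination of the others, which we have excluded. Hence $\ell$ is onto, and its kernel is spanned by a self-adjoint matrix $M_0$.

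If $M_0$ is invertible, let $\theta=0$. Otherwise, since $\ell(e_\infty e_\infty^*)\neq0$, we may take $M_0=e_\zeta e_\zeta^*$ with $\zeta\in\CC$. Then $\zeta$ lies on all three circles and we let $\theta=\overline{\gamma_j(\zeta)/\gamma_i(\zeta)}$, which is not positive by \eqref{i:two}.

Suppose $0\ne a=\ell(v_me_{\lambda_m}^*)$ for three distinct points $\lambda_1,\lambda_2,\lambda_3$. The $v_me_{\lambda_m}^*$ are three distinct singular matrices on a line parallel to $M_0$. The determinant, which has degree at most two, therefore vanishes on that line. So $M_0$ is singular and $v_1e_{\lambda_1}^*-v_2e_{\lambda_2}^*\in\CC e_\zeta e_\zeta^*$, which gives $v_1\in\CC e_\zeta$. Thus $a$ is a multiple of $\ell(e_\zeta e_{\lambda_1}^*)$, hence of $\overline{\gamma_I(\zeta)}$, and $a_j=\theta a_i$.
\end{proof}

\subsection{Adjoining an eigenvalue}
Fix $T\in\QD[H]$ and drop it from the notation. Taking adjoints replaces $\cD$ by its reflection in the real axis and interchanges $\Delta_j$ with $\nabla_j$. So each statement about $\cR_*$ has a counterpart for $\cR$.

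For $p,u\in\cR_*$, let
\[
 q_j(p,u)=\langle\nabla_j^{-\frac12}p,\nabla_j^{-\frac12}u\rangle,\qquad q_j(u)=q_j(u,u),
\]
where $\nabla_j^{-1/2}$ selects the preimage of least norm. Each $q_j$ is an inner product on $\cR_*$. We use Douglas's lemma \cite{Douglas} in the following forms: $YY^*\preceq A$ implies $\ran Y\subseteq\ran A^{1/2}$; $\ran(YY^*)^{1/2}=\ran Y$; and $q_j(u)$ is the least $t$ with $uu^*\preceq t\nabla_j$.

\begin{lemma}\label{l:extend}
Suppose $0\ne u\in\cR_*$ and $\lambda\in\Omega$ satisfy $q_j(u)\le\delta_j(\lambda)$ for all $j$. Call $j$ \emph{active} if equality holds. Then
\begin{equation}\label{e:hat}
 \hT=\begin{pmatrix}T&u\\0&\lambda\end{pmatrix}
\end{equation}
is in $\QD[H\oplus\CC]$ and dilates $T$. A vector $(p,\xi)$ is in $\cR_*(\hT)$ if and only if $p\in\cR_*$ and
\begin{equation}\label{e:active}
 q_j(p,u)=\gamma_j(\lambda)\,\xi\quad\text{for all active }j.
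\end{equation}
\end{lemma}

\begin{proof}
Since $\hT$ is triangular, $\sigma(\hT)\subseteq X$ and $f(\hT)$ extends $f(T)$ for $f\in R(X)$. Suppress $j$ and write $\gamma=\gamma(\lambda)$, $\delta=\delta(\lambda)$. From $|\gamma|^2=1+c\delta$,
\begin{equation}\label{e:hatnabla}
 \nabla(\hT)=\begin{pmatrix}\nabla+c\,uu^*&\gamma u\\ \bar\gamma u^*&\delta\end{pmatrix}
 =L\begin{pmatrix}\nabla-uu^*/\delta&0\\0&\delta\end{pmatrix}L^*,
 \qquad L=\begin{pmatrix}1&\gamma u/\delta\\0&1\end{pmatrix}.
\end{equation}
This operator is positive semidefinite. Hence $\|\phi_j(\hT)^*\|\le1$ for each $j$, and $\hT\in\QD$.

By \eqref{e:hatnabla}, $(p,\xi)\in\ran\nabla(\hT)^{1/2}$ exactly when $p-\gamma\xi u/\delta$ lies in
\[
 \ran(\nabla-uu^*/\delta)^{\frac12}=\nabla^{\frac12}\ran(1-yy^*/\delta)^{\frac12},\qquad y=\nabla^{-\frac12}u.
\]
This space is $\ran\nabla^{1/2}$ if the index is not active, and $\nabla^{1/2}(y^\perp)$ if it is. In the second case the resulting condition is \eqref{e:active}.
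\end{proof}

Given any $0\ne u\in\cR_*$ and $\lambda\in\Omega$, the lemma applies to $tu$, where $t^2=\min_j\delta_j(\lambda)/q_j(u)$. The active indices are those at which this minimum is attained.

\section{The Dilation Theorem}\label{s:dilation}
Item~\eqref{i:ext} of Theorem~\ref{t:main} is proved in Subsection~\ref{s:extremal}. The matrix case of item~\eqref{i:dil} is prepared in Subsection~\ref{s:matrices}, and the proof is completed in Subsection~\ref{s:provedil}.

\subsection{The dilation boundary}\label{s:extremal}

\begin{proof}[Proof of Theorem~\ref{t:main} item~\eqref{i:ext}]
If $\cR_*(T)$ or $\cR(T)$ is nonzero, then Lemma~\ref{l:extend} or its adjoint version shows that $T$ is not extremal.

Conversely, let $T\in\sQD$ dilate to $J\in\QD$ and put $Y=JV-VT$, so that $V^*Y=0$. If $D_j$ is bounded, then
\[
 \|(T-z_j)h\|^2+\|Yh\|^2=\|(J-z_j)Vh\|^2\le r_j^2\|h\|^2,
\]
and $Y^*Y\preceq r_j\Delta_j(T)$. If $D_j$ is unbounded, let $g=(T-z_j)h$. Then
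\[
 (J-z_j)^{-1}Vg=Vh-(J-z_j)^{-1}Yh.
\]
Since $V^*(J-z_j)^{-1}Vg=h$, the two terms on the right are orthogonal. So
\[
 \|(J-z_j)^{-1}Yh\|^2\le r_j^{-2}\|g\|^2-\|h\|^2=r_j^{-1}\langle\Delta_j(T)h,h\rangle.
\]
In both cases $Y^*Y$ is dominated by a multiple of $\Delta_j(T)$. Hence $\ran Y^*\subseteq\cR(T)=\{0\}$ and $JV=VT$. Passing to adjoints gives $J^*V=VT^*$.
\end{proof}

\subsection{Matrices}\label{s:matrices}
In this subsection $n\ge2$ and $\dim H=N<\infty$. Thus $q_j(p,u)=\langle y,u\rangle$ whenever $\nabla_jy=p$. Let
\[
 d=\dim\cR,\qquad d_*=\dim\cR_*,\qquad \cK=\sum_j\ker\Delta_j=\cR^\perp.
\]
An extension with two active indices lowers $d_*$ by one. To reach size $2N$ we must lower $d$ at the same time, and a third integer $\rho$ will keep track of how often this is possible.

Fix a component $\Omega_0$ of $\Omega$. Its boundary is infinite, and only finitely many points lie on two of the circles. If all but finitely many points of $\partial\Omega_0$ were on one circle $C_j$, then $\Omega_0$ would be dense in $D_j$, and $D_j$ would lie in the other discs. So we can label the discs in such a way that $\partial\Omega_0$ has a point lying only on $C_1$ and a point lying only on $C_2$.

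Let $\Gamma_j=c_j(T-z_j)^*$. Then $\Gamma_j\Gamma_j^*=1+c_j\Delta_j$ and $\Gamma_j^*\Gamma_j=1+c_j\nabla_j$. So $\Delta_j\Gamma_j=\Gamma_j\nabla_j$, and $\Gamma_j$ maps $\ker\nabla_j$ onto $\ker\Delta_j$. For $l\ge2$, therefore,
\[
 \Theta_lp=\Gamma_ly_l-\Gamma_1y_1+\cK,\qquad\text{where }\nabla_ly_l=\nabla_1y_1=p,
\]
is a well defined linear map $\Theta_l:\cR_*\to H/\cK$. Put $\rho=\min_{l\ge2}\rank\Theta_l$.

\begin{lemma}\label{l:rho}
If $\sigma(T)\subseteq\Omega$, then $\rho\ge d+d_*-N$.
\end{lemma}

\begin{proof}
The space $\mathcal E$ of pairs $(y_1,y_l)$ with $\nabla_1y_1=\nabla_ly_l$ has dimension at least $N$. We claim that $(y_1,y_l)\mapsto\Gamma_ly_l-\Gamma_1y_1$ is injective on $\mathcal E$.

Write $\nabla_j=T\Gamma_j-A_j$, where $A_j=z_j\Gamma_j+c_jr_j^2$. A pair in the kernel satisfies $\Gamma_1y_1=\Gamma_ly_l$ and $A_1y_1=A_ly_l$. These four operators are polynomials in $T^*$, so $\Gamma_1A_l-\Gamma_lA_1$ annihilates $y_1$ and $y_l$. Its eigenvalues are the values of $\gamma_l\delta_1-\gamma_1\delta_l$ on $\sigma(T)$, which are nonzero by Lemma~\ref{l:circles}\eqref{i:two}. This proves the claim.

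The map is thus a bijection of $\mathcal E$ onto $H$. The pairs with $\nabla_1y_1\in\cR_*$ have codimension at most $N-d_*$ in $\mathcal E$. So $\ran\Theta_l$ has codimension at most $N-d_*$ in the $d$-dimensional space $H/\cK$.
\end{proof}

Hats will denote objects attached to $\hT$.

\begin{lemma}\label{l:step}
If $d_*>0$, then $T$ has an extension $\hT\in\QD$ of the form \eqref{e:hat} with $\hat d_*=d_*-1$ and $\hat d\le d$. If $\rho>0$, it can be chosen so that also $\hat d=d-1$ and $\hat\rho\ge\rho-1$.
\end{lemma}

\begin{proof}
\emph{The choice of $u$.} If $\rho=0$, take any $0\ne u\in\cR_*$. If $\rho>0$, we require $\Theta_ku\ne0$ for all $k\ge2$, together with one condition for each ordered pair of distinct indices $k,l\ge2$.
\begin{enumerate}[(1)]
\item If $\ran\Theta_k\not\subseteq\ran\Theta_l$, we require $\Theta_ku\notin\ran\Theta_l$.
\item Otherwise, fix an operator $G_{kl}\ne0$ on $\cR_*$ with $\Theta_k=\Theta_lG_{kl}$. We require $q_k(G_{kl}u,u)\ne\theta q_1(G_{kl}u,u)$, where $\theta$ is given by Lemma~\ref{l:circles}\eqref{i:three} for the indices $1,k,l$.
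\end{enumerate}
Condition (2) does not fail for all $u$. If it did, polarization would give $q_k(G_{kl}p)=\theta q_1(G_{kl}p)$ for all $p$, and $\theta$ would be positive. So each requirement excludes only a proper real algebraic subset of $\cR_*$, and a suitable $u$ exists.

\emph{The choice of $\lambda$.} The function
\[
 \frac{\delta_1}{q_1(u)}-\min_{l\ge2}\frac{\delta_l}{q_l(u)}
\]
takes both signs on the connected open set $\Omega_0$, and so has infinitely many zeros there. By Lemma~\ref{l:circles}\eqref{i:three}, we can choose a zero $\lambda$ such that $(q_j(u))_{j\in I}\notin P_I(\lambda)$ whenever $|I|=3$, and such that, for each pair in case (2),
\begin{equation}\label{e:generic}
 (q_j(G_{kl}u,u))_{j\in I}\notin P_I(\lambda),\qquad I=\{1,k,l\}.
\end{equation}
After rescaling $u$, Lemma~\ref{l:extend} applies with exactly two active indices, $1$ and some $k$. From now on $\gamma_j$ and $\delta_j$ are evaluated at $\lambda$.

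\emph{The dimensions.} The two equations \eqref{e:active} on $\cR_*\oplus\CC$ are independent, as one sees by testing them on $(u,0)$ and $(0,1)$ and using Lemma~\ref{l:circles}\eqref{i:two}. Hence $\hat d_*=d_*-1$.

By \eqref{e:hatnabla},
\begin{equation}\label{e:formulas}
 \widehat\nabla_j(y,\eta)=(\nabla_jy+\omega u,\ \xi),\qquad \widehat\Gamma_j(y,\eta)=(\Gamma_jy,\ \omega),
\end{equation}
where $\omega=c_j\langle y,u\rangle+\gamma_j\eta$ and $\xi=\bar\gamma_j\langle y,u\rangle+\delta_j\eta$. Because $|\gamma_j|^2-c_j\delta_j=1$, a triple $(y,\omega,\xi)$ arises in this way from some $\eta$ if and only if
\begin{equation}\label{e:compatible}
 \langle y,u\rangle=\gamma_j\xi-\delta_j\omega.
\end{equation}
Thus $\ker\widehat\nabla_j$ corresponds to the pairs $(y,\omega)$ with $\nabla_jy=-\omega u$ and $(\delta_j-q_j(u))\omega=0$. Applying $\widehat\Gamma_j$ shows that $\ker\widehat\Delta_j$ is spanned by $\ker\Delta_j\oplus0$ and, when $j$ is active, the vector $(-\Gamma_jy_j,1)$ with $\nabla_jy_j=u$. So the inclusion of $H$ in $H\oplus\CC$ induces a surjection
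\[
 \iota:H/\cK\to(H\oplus\CC)/\widehat\cK,\qquad\ker\iota=\CC\,\Theta_ku.
\]
Hence $\hat d\le d$, and $\hat d=d-1$ if $\rho>0$.

\emph{The ranks.} Assume $\rho>0$ and fix $l\ge2$. Let $I=\{1,k,l\}$, which has two elements if $l=k$, and let
\[
 \Pi=\{p\in\cR_*:(q_j(p,u))_{j\in I}\in P_I(\lambda)\}.
\]
This subspace has codimension at most one, and is all of $\cR_*$ if $l=k$.

Given $p\in\Pi$, choose $\xi$ and $\omega$ with $q_j(p,u)=\gamma_j\xi-\delta_j\omega$ for $j\in I$. Then $(p+\omega u,\xi)$ satisfies \eqref{e:active} and so lies in $\widehat\cR_*$. If $j\in\{1,l\}$ and $\nabla_jy_j=p$, then $(y_j,\omega,\xi)$ satisfies \eqref{e:compatible}. By \eqref{e:formulas},
\[
 \widehat\Theta_l(p+\omega u,\xi)=\iota\,\Theta_lp.
\]
Consequently,
\[
 \rank\widehat\Theta_l\ge\dim(\Theta_l\Pi+\CC\,\Theta_ku)-1.
\]
It remains to see that the dimension on the right is at least $\rank\Theta_l$. This is clear if $l=k$. In case (1), $\Theta_l\Pi$ has codimension at most one in $\ran\Theta_l$, and $\Theta_ku$ lies outside $\ran\Theta_l$. In case (2), \eqref{e:generic} says that $G_{kl}u\notin\Pi$, so
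\[
 \Theta_l\Pi+\CC\,\Theta_ku=\Theta_l(\Pi+\CC\,G_{kl}u)=\ran\Theta_l.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{t:main} item~\eqref{i:dil}}\label{s:provedil}
Dritschel and McCullough \cite[Theorem~1.2]{DM} proved that every unital completely contractive representation of a unital operator algebra dilates to one that has only trivial dilations. Applied to $\cA_\cD$, and combined with item~\eqref{i:ext}, this gives a dilation $J\in\sQD[K]$. If $H$ is infinite dimensional, restrict $J$ to the reducing subspace generated by $VH$, which has the same dimension as $H$.

Now let $n\ge2$ and $\dim H=N<\infty$. An eigenvalue of $T$ on $C_j$ gives a unimodular eigenvalue of the contraction $\phi_j(T)$. Its eigenspace therefore reduces $T$, and $\Delta_j$ and $\nabla_j$ vanish there. Such summands are already in $\sQD$, so we may assume $\sigma(T)\subseteq\Omega$.

Apply Lemma~\ref{l:step} $d_*$ times. Each of the first $\rho$ steps lowers $d$, so we arrive at a matrix with $\cR_*=\{0\}$ and $\dim\cR\le d-\rho$. At most $d-\rho$ applications of the adjoint version of the lemma now remove $\cR$ while keeping $\cR_*=\{0\}$. The result is in $\sQD$ and dilates $T$. By Lemma~\ref{l:rho}, its size is at most
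\[
 N+d_*+d-\rho\le2N.
\]

For sharpness, suppose $T=\lambda I_N$, with $\lambda\in\Omega$, dilates to $J\in\QD[K]$. Since $V^*(J-\lambda)V=V^*(J-\lambda)^2V=0$, the operators $V$, $(J-\lambda)V$ and $(J-\lambda)^*V$ have pairwise orthogonal ranges. If $\dim K<2N$, then the last two have a common null vector $h\ne0$. Thus $\Delta_j(J)Vh=\delta_j(\lambda)Vh$ for all $j$, so $Vh\in\cR(J)$ and $J\notin\sQD$. \qed

\section{The Size of the Boundary}\label{s:size}
This section proves Theorem~\ref{t:dense} and its consequences. The idea is that $\cR_*$ can be cut down by a definite amount with an extension that is coupled arbitrarily weakly to $T$.

\subsection{Weakly coupled extensions}
If $\cD$ is neither a disc nor an annulus, then one of the following holds.
\begin{enumerate}[(A)]
\item Some point $\zeta\in\partial\Omega$ lies on two of the circles.
\item $n\ge3$ and the holes have pairwise disjoint closures.
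\end{enumerate}
Indeed, suppose (A) fails and let $\Omega_0$ be a component of $\Omega$. Each $C_j\cap\partial\Omega_0$ is open and closed in $C_j$. So $\Omega_0$ is bounded by disjoint full circles, and its complement is a disjoint union of closed holes. Any further hole would lie inside one of these, which we have excluded.

Give $\cR_*(T)$ the inner product $q=\sum_jq_j$. It is then a Hilbert space, isometric to the closed subspace of those $(y_j)\in\bigoplus\overline{\ran}\,\nabla_j$ for which $\nabla_j^{1/2}y_j$ is independent of $j$.

\begin{lemma}\label{l:weak}
Assume {\rm(A)} or {\rm(B)}, and let $T\in\QD[H]$ and $0\ne u\in\cR_*(T)$. There are a finite-dimensional space $E$ and operators
\[
 T_m=\begin{pmatrix}T&us_m^*\\0&S_m\end{pmatrix}\in\QD[H\oplus E],\qquad s_m\in E,\quad s_m\to0,
\]
with the following property. If $(p_m,\xi_m)\in\cR_*(T_m)$ for each $m$, then $p_m\in\cR_*(T)$, and $(p_m)$ does not converge to $u$ in $\cR_*(T)$.
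\end{lemma}

\begin{proof}
Write $a_j=q_j(u)>0$. In both cases $p_m\in\cR_*(T)$ will follow from Lemma~\ref{l:extend}.

\emph{Case} (A). Let $B$ be an open disc centered at $\zeta$. Take it so small that it meets only circles through $\zeta$, and these meet one another in $B$ only at $\zeta$. Let $W$ be a component of $\Omega\cap B$.

If $\partial W\cap B$ lay on a single circle $C_j$, then $W$ would be the interior of $D_j\cap B$. For a second circle $C_k$ through $\zeta$ we would have $D_j\cap B\subseteq D_k$, and hence $\gamma_j(\zeta)=\gamma_k(\zeta)$, contrary to Lemma~\ref{l:circles}\eqref{i:two}. So $\partial W\cap B$ contains points other than $\zeta$ from two different circles. Since $W$ is connected, $\min_j\delta_j/a_j$ is attained at two indices somewhere in $W$.

Shrinking $B$, we obtain $\lambda_m\to\zeta$ in $\Omega$ and fixed $j\ne k$ with
\[
 t_m^2:=\min_l\frac{\delta_l(\lambda_m)}{a_l}=\frac{\delta_j(\lambda_m)}{a_j}=\frac{\delta_k(\lambda_m)}{a_k}\longrightarrow0.
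\]
Let $T_m$ be the extension of $T$ by $t_mu$ and $\lambda_m$. By \eqref{e:active},
\[
 q_j(p_m,u)\gamma_k(\lambda_m)=q_k(p_m,u)\gamma_j(\lambda_m).
\]
If $p_m\to u$, then $a_j\gamma_k(\zeta)=a_k\gamma_j(\zeta)$. As $\delta_j(\zeta)=\delta_k(\zeta)=0$, this contradicts Lemma~\ref{l:circles}\eqref{i:two}.

\emph{Case} (B). Now $\Omega$ is connected. Label the discs so that $D_1$ is the bounded one. For $w\in(0,\infty)^n$, the set $C(w)=\{w_1\delta_1=w_2\delta_2\}$ is a circle that depends continuously on $w$, and $\delta_1>0$ on it. Define
\[
 g_w=\min_{l\ge3}w_l\delta_l-w_1\delta_1\quad\text{on }C(w).
\]
A zero of $g_w$ is a point of $\Omega$ at which $\min_jw_j\delta_j$ is attained at three or more indices. By Lemma~\ref{l:circles}\eqref{i:three}, there are only finitely many such points. Hence the open sets
\[
 W_+=\{w:\max g_w>0\},\qquad W_-=\{w:\min g_w<0\}
\]
cover $(0,\infty)^n$. If $w\in W_+\cap W_-$, then $g_w$ has a zero.

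Consider $w(\lambda)=(\delta_j(\lambda))_j$ for $\lambda\in\Omega$. As $\lambda$ approaches a point of $C_1$, only $w_1$ tends to $0$ and $C(w)$ tends to $C_2$; so $w(\lambda)\in W_+$. As $\lambda$ approaches a point of $C_3$, only $w_3$ tends to $0$; so $w(\lambda)\in W_-$. By connectedness, $w(\lambda)\in W_+\cap W_-$ for all $\lambda$ in some nonempty open set.

By two applications of Lemma~\ref{l:circles}\eqref{i:three}, we can choose $\lambda$ in this open set so that there are no $\mu\in\Omega$ and three-element set $I$ with both
\begin{equation}\label{e:forbidden}
 (a_j)_{j\in I}\in P_I(\mu)\quad\text{and}\quad(1/\delta_j(\mu))_{j\in I}\in P_I(\lambda).
\end{equation}

The vector $v_m=(u/m,1)$ lies in $\cR_*(T\oplus\lambda)$, and
\[
 q_j(v_m)=a_j/m^2+1/\delta_j(\lambda).
\]
The weights $(1/q_j(v_m))_j$ tend to $w(\lambda)$, and so are eventually in $W_+\cap W_-$. Let $\mu_m$ be a zero of the corresponding function $g$. Let $T_m$ be the extension of $T\oplus\lambda$ by $t_mv_m$ and $\mu_m$, where $t_m^2=\min_j\delta_j(\mu_m)/q_j(v_m)$. The $t_m$ are bounded, so $s_m=(0,t_m/m)\to0$.

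After passing to a subsequence, a fixed three-element set $I$ is active for all $m$, and $\mu_m\to\mu\in C(w(\lambda))$. Then $\mu$ is a zero of $g_{w(\lambda)}$, so $\mu\in\Omega$. Moreover $\delta_j(\lambda)\delta_j(\mu)$ is the same for all $j\in I$, so the second relation in \eqref{e:forbidden} holds.

Write $\xi_m=(\xi_m',\xi_m'')$. Equation~\eqref{e:active} reads
\[
 t_m\Big(\frac{q_j(p_m,u)}{m}+\frac{\xi_m'}{\delta_j(\lambda)}\Big)=\gamma_j(\mu_m)\xi_m'',\qquad j\in I.
\]
Hence the three vectors $(q_j(p_m,u))_{j\in I}$, $(1/\delta_j(\lambda))_{j\in I}$ and $\gamma_I(\mu_m)$ are linearly dependent. If $p_m\to u$, then so are $(a_j)_{j\in I}$, $\delta_I(\mu)$ and $\gamma_I(\mu)$. The last two are independent, so the first relation in \eqref{e:forbidden} holds as well, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{t:dense}}
For $T\in\QD[H]$ and $h\in H$, let
\[
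 \nu_T(h)=\inf\Big\{\sum_j\langle\nabla_j(T)h_j,h_j\rangle:\sum_jh_j=h\Big\}.
\]
This is the quadratic form of the parallel sum of the $\nabla_j(T)$; see \cite{FW}. It is the squared distance in $H^n$ from $(\nabla_1^{1/2}h,0,\dots,0)$ to the subspace $\{(\nabla_j^{1/2}g_j)_j:\sum g_j=0\}$. The orthogonal complement of that subspace consists of the $(y_j)$ with $\nabla_j^{1/2}y_j$ independent of $j$. Hence $\nu_T(h)$ is the squared norm of the functional $p\mapsto\langle p,h\rangle$ on $\cR_*(T)$. If $u\in\cR_*(T)$ represents this functional, then
\begin{equation}\label{e:riesz}
 q(p,u)=\langle p,h\rangle\ \text{ for }p\in\cR_*(T),\qquad \nu_T(h)=q(u)=\langle u,h\rangle.
\end{equation}

Let $H=\ell^2$, with orthonormal basis $(b_i)$. The set $\QD[H]$ is norm bounded and strong-$*$ closed, so it is a Polish space. Each function $T\mapsto\nu_T(b_i)$ is an infimum of continuous functions, and so is upper semicontinuous. Since $\cR_*(T)=\{0\}$ exactly when all the $\nu_T(b_i)$ vanish, this condition defines a $G_\delta$ set. By Baire's theorem on semicontinuous functions, the $T$ at which all these functions are continuous form a dense set. We show that $\cR_*(T)=\{0\}$ for each such $T$.

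Suppose instead that $\nu=\nu_T(h)>0$ for some $h=b_i$. Take $u$ as in \eqref{e:riesz} and $T_m$ as in Lemma~\ref{l:weak}. Choose unitaries $U_m:H\oplus E\to H$ that fix $b_1,\dots,b_m$. Since $s_m\to0$, we have $U_mT_mU_m^*\to T$ in the strong-$*$ topology. By continuity, $\nu_m:=\nu_{T_m}(h\oplus0)\to\nu$.

Let $(p_m,\xi_m)\in\cR_*(T_m)$ represent $h\oplus0$ as in \eqref{e:riesz}. Its squared norm is $\nu_m$, and $\langle p_m,h\rangle=\nu_m$. The compression of $\nabla_j(T_m)$ to $H$ is
\[
 \nabla_j(T)+c_j\|s_m\|^2uu^*\preceq(1+o(1))\nabla_j(T).
\]
By Douglas's lemma, $q(p_m)\le(1+o(1))\nu_m$. Therefore
\[
 q(p_m-u)=q(p_m)-2\nu_m+\nu\longrightarrow0,
\]
contradicting Lemma~\ref{l:weak}.

So $\{T:\cR_*(T)=\{0\}\}$ is a dense $G_\delta$. Taking adjoints, so is $\{T:\cR(T)=\{0\}\}$, and hence so is their intersection $\sQD[H]$.

Finally, let $J$ be the direct sum of a dense sequence from $\sQD[\ell^2]$. By density,
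\[
 \|P(T,T^*)\|\le\|P(J,J^*)\|
\]
for every noncommutative polynomial $P$ and every $T\in\QD[\ell^2]$. The inequality extends to all $T\in\QD$, because each is a direct sum of direct summands of elements of $\QD[\ell^2]$. This gives the $*$-homomorphisms. \qed

\subsection{Representations and $C^*$-covers}

\begin{proof}[Proof of Theorem~\ref{t:main} item~\eqref{i:rep}]
For a disc, $J\in\sQD$ means that $\phi_1(J)$ is unitary. A M\"obius map carries any annulus to some $\QA_r$ and preserves dilations, and there the condition is $(J^*J-r^2)(J^*J-r^{-2})=0$. Both conditions survive unital $*$-representations.

In all other cases, take $J\in\sQD[K]$ from Theorem~\ref{t:dense} and any $\lambda\in\Omega$. The character $J\mapsto\lambda$ of $C^*(J)$ extends to a state of $B(K)$. In its GNS representation $\pi$, the scalar $\lambda$ is a direct summand of $\pi(J)$. Hence $\pi(J)\notin\sQD$.
\end{proof}

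\begin{proof}[Proof of Corollary~\ref{c:cover}]
With $J$ as in Theorem~\ref{t:dense}, the representation $f\mapsto f(J)$ of $\cA_\cD$ is completely isometric and has only trivial dilations. By \cite[Section~4]{DM}, $C^*(J)$ is the $C^*$-envelope. By Theorem~\ref{t:dense}, every unital completely contractive representation of $\cA_\cD$ extends to a $*$-representation of $C^*(J)$. This is the property that defines the maximal $C^*$-cover.

By Lemma~\ref{l:extend}, $\QD$ contains a nonnormal $2\times2$ matrix. So the commutative algebra $\cA_\cD$ is not a $C^*$-algebra.
\end{proof}

\section{Further remarks}\label{s:further}
We close with the proof of Theorem~\ref{t:kappa} and an example in two variables.

\subsection{Spectral constants}
Assume (B), with $D_1$ the bounded disc, and let $\sigma_j$ be the reflection in $C_j$. If $h\in R(D_i)$ and $j\ne i$, then $h^{[j]}=\overline{h\circ\sigma_j}$ belongs to $R(D_j)$ and equals $\bar h$ on $C_j$.

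Given $T\in\QD$, the Sz.-Nagy dilation theorem supplies normal operators $M_j$ with spectrum in $C_j$ and isometries $V_j$ such that $h(T)=V_j^*h(M_j)V_j$ for $h\in R(D_j)$. Let $M=\bigoplus M_j$, and let $V$ be the isometry with entries $n^{-1/2}V_j$. Each $h\in R(X)$ is a sum of functions $h_i\in R(D_i)$, and
\begin{equation}\label{e:layer}
 nV^*h(M)^*V-h(T)^*=\sum_i\sum_{j\ne i}h_i^{[j]}(T).
\end{equation}
The left side has norm at most $(n+\kappa)\sup_X|h|$, and the right side is a rational function of $T$.

\begin{proof}[Proof of Theorem~\ref{t:kappa}]
Suppose $\kappa\ge n$. Choose $T_m\in\QD$, functions $f_m\in R(X)$ bounded by $1$ on $X$, and unit vectors $x_m$ such that $\|f_m(T_m)x_m\|\to\kappa$. Pass to Hilbert space ultraproducts along a free ultrafilter. We obtain $T\in\QD$, $M$ and $V$ as above, an operator $F$ from the $f_m(T_m)$, a contraction $Q$ from $f_m$ applied to the normal dilations, and a unit vector $x$ with $\|Fx\|=\|F\|=\kappa$. Also $\|F^k\|\le\kappa$ for all $k$.

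For a polynomial $h$ and $k\ge0$, apply \eqref{e:layer} to $f_m^kh$. It shows that the operators
\[
 E_k(h)=nV^*h(M)^*Q^{*k}V-h(T)^*F^{*k}
\]
commute with $F$ and are bounded uniformly in $k$. Moreover $E_0(h)=\sum_{j\ge2}h^{[j]}(T)$.

Put $y=Fx/\kappa$, so that $F^*y=\kappa x$, and put $g=Q^*Vy-Vx$. Then
\begin{equation}\label{e:LS}
 nV^*h(M)^*Q^{*k}g=(\kappa-1)h(T)^*F^{*k}x+\kappa^{-1}FE_{k+1}(h)x-E_k(h)x.
\end{equation}

The next estimate is that of Lorist and Schwenninger \cite[Lemma~1]{LS}, with $n$ in place of $2$. Let $v_k=F^{*k}x$ and $\beta_k=\re\langle E_k(1)x,v_k\rangle$. Pairing \eqref{e:LS}, for $h=1$, with $v_k$ gives
\[
 \beta_k-\kappa^{-1}\beta_{k+1}\ge(\kappa-1)\|v_k\|^2-n\|g\|\|v_k\|.
\]
The $\beta_k$ are bounded, so summing with weights $\kappa^{1-k}$ yields
\begin{equation}\label{e:beta}
 \beta_1\ge\sum_{k\ge1}\kappa^{1-k}\big((\kappa-1)\|v_k\|^2-n\|g\|\|v_k\|\big)\ge-\frac{\kappa n^2\|g\|^2}{4(\kappa-1)^2}.
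\end{equation}
On the other hand, $n\re\langle Q^*Vy,Vx\rangle=\kappa+\beta_1/\kappa$. Hence
\begin{equation}\label{e:g}
 \|g\|^2\le2\Big(1-\frac\kappa n\Big)-\frac{2\beta_1}{n\kappa}\le2\Big(1-\frac\kappa n\Big)+\frac{n}{2(\kappa-1)^2}\|g\|^2.
\end{equation}
Since $\kappa\ge n\ge3$, the last coefficient is at most $3/8$. Thus $g=0$ and $\kappa=n$.

It remains to rule out this case. Now \eqref{e:g} gives $\beta_1\le0$, and then \eqref{e:beta} gives $F^*x=0$. For $k\ge1$, equation \eqref{e:LS} becomes $E_k(h)x=\kappa^{-1}FE_{k+1}(h)x$. Iterating,
\[
 E_1(h)x=\kappa^{-k}F^kE_{k+1}(h)x\longrightarrow0.
\]
So \eqref{e:LS} with $k=0$ reads
\[
 (n-1)h(T)^*x=\sum_{j\ge2}h^{[j]}(T)x
\]
for every polynomial $h$. Compare this identity for $h$ and for $zh$. Since $z^{[j]}=\bar z_j+r_j^2/(z-z_j)$, we get
\[
 \sum_{j\ge2}\big((T-z_j)^*-r_j^2(T-z_j)^{-1}\big)h^{[j]}(T)x=0.
\]

Fix $l\ge2$. By Runge's theorem, there are polynomials $h$ tending uniformly to $1$ on the closure of the $l$-th hole and to $0$ on the closures of the other bounded holes. By von Neumann's inequality, $h^{[l]}(T)\to1$ and $h^{[j]}(T)\to0$ for $j\ne l$. Therefore
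\[
 \|(T-z_l)^*x\|=r_l^2\|(T-z_l)^{-1}x\|\le r_l.
\]
Taking $l=2$ and $l=3$ gives $|z_2-z_3|\le r_2+r_3$. So the closures of these two holes meet, a contradiction.
\end{proof}

We have not determined $\kappa$ for any domain in Theorem~\ref{t:kappa}, and the proof says nothing about matrix-valued functions.

\subsection{Ando's theorem}
One may also try to extend \cite[Theorem~1.1]{MP} by adding variables rather than discs. Without hypotheses such as those in \cite{T25,T26}, this fails already for pairs.

\begin{proposition}
For each $0<r<1$ there are commuting $2\times2$ matrices $T_1,T_2\in\QA_r$ for which there are no commuting $J_1,J_2\in\sQA_r$ and isometry $V$ with $T_i^k=V^*J_i^kV$ for $i=1,2$ and all integers $k$.
\end{proposition}

\begin{proof}
Fix $1<\lambda<r^{-1}$ and let
\[
 T_1=\begin{pmatrix}1&r^{-1}-r\\0&1\end{pmatrix},\qquad
 T_2=\begin{pmatrix}\lambda&r^{-1}-r\lambda^2\\0&\lambda\end{pmatrix}.
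\]
The singular values of $T_1$ are $r^{-1}$ and $r$, and those of $T_2$ are $r^{-1}$ and $r\lambda^2$. So $T_1\in\sQA_r$ and $T_2\in\QA_r\setminus\sQA_r$.

Suppose $J_1,J_2$ and $V$ exist. Since $T_1$ is extremal, the range of $V$ reduces $J_1$. Hence $Y=J_2V-VT_2$ satisfies $YT_1=J_1Y$. Since $\|J_2\|\le r^{-1}$, the operator $Y$ annihilates a unit vector $x$ with $\|T_2x\|=r^{-1}$. This $x$ is not an eigenvector of $T_2$, so it is cyclic for $T_1$, and $Y=0$. The same argument applies to the adjoints. Thus $T_2$ is a direct summand of $J_2\in\sQA_r$, a contradiction.
\end{proof}

\end{document}
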